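\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\p}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the planar Tur\'an bound for the seven-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex_\p(n,C_7)$ be the largest number of edges of a planar graph with $n$ vertices and no cycle of length seven. The sharp bound $ex_\p(n,C_7)\le \frac{18}{7}n-\frac{48}{7}$ was proved by Gy\H{o}ri, Li and Zhou for $n\ge 60$, and independently by Shi, Walsh and Yu for $n\ge 39$. Both proofs work through a catalogue of the possible triangular blocks. We give a short, self-contained proof for the optimal range $n\ge 39$ that needs no such catalogue. It examines the structure of a block only when the block has more triangles than boundary edges, and handles all other blocks with one lemma about $4$-faces.
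\end{abstract}
{\small\textbf{\textit{Keywords---}} Planar Tur\'an number, Seven-cycle, Triangular block}

\section{Introduction and Main Results}
Graphs are finite and simple. Plane graphs are regarded as drawn on the sphere, so the outer face plays no special role. We write $C_k$ for the cycle of length $k$, $K_r$ for the complete graph of order $r$, and $K_r^-$ for $K_r$ with one edge removed. The length of a face $F$ is $|F|$, and a $k$-face is a face of length $k$. A face is \textbf{small} if its length is at most $6$, and \textbf{large} if its length is at least $8$.

Extremal problems with a forbidden subgraph go back to Tur\'an \cite{turan}. Their planar version, introduced by Dowden \cite{dowden}, asks for the largest number $ex_\p(n,H)$ of edges in an $H$-free planar graph of order $n$. Dowden found sharp bounds for $C_4$ and $C_5$. For $C_6$, a bound of Lan, Shi and Song \cite{lss} was improved to the sharp bound $\frac52n-7$, valid for $n\ge18$, by Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao \cite{ghosh}, who proposed the following extension.

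\begin{conjecture}[\cite{ghosh}]
If $k\ge 7$ and $n$ is large enough, then
$$ex_\p(n,C_k)\le \frac{3(k-1)}{k}n-\frac{6(k+1)}{k}.$$
\end{conjecture}

This fails for $k\ge 11$ \cite{clls}. The case $k=7$ was proved by Gy\H{o}ri, Li and Zhou \cite{glz} and by Shi, Walsh and Yu \cite{swy}. Each of these papers lists the triangular blocks that can occur ($27$ types in \cite{glz}) and then studies the faces around each type. Our aim is to prove the same theorem without that analysis.

Let $v(G)$, $e(G)$ and $\delta(G)$ be the order, the number of edges and the minimum degree of $G$. Most of the work goes into the following statement.

\begin{theorem}\label{core}
Let $G$ be a $2$-connected $C_7$-free plane graph of order $n\ge 7$ in which $\delta(G)\ge 3$ and no two vertices of degree $3$ are adjacent. Then
$$e(G)\le \frac52(n-2)\qquad\text{or}\qquad e(G)\le\frac{18}{7}n-\frac{48}{7}.$$
\end{theorem}

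For $n\le 24$ the first alternative makes this weaker than the corresponding auxiliary statement in \cite{glz}. Allowing it spares us a separate study of graphs without large faces, and a short induction still gives the main theorem.

\begin{theorem}[\cite{glz} for $n\ge60$; \cite{swy}]\label{main}
Every $C_7$-free planar graph $G$ of order $n\ge 39$ satisfies
$$e(G)\le\frac{18}{7}n-\frac{48}{7}.$$
\end{theorem}

As noted in \cite{swy}, the range is best possible: $18$ copies of $K_4$ with a common edge form a $C_7$-free planar graph with $38$ vertices and $91$ edges. For completeness we also show that the bound is attained, even when $K_4$ is forbidden as well. The orders below include those treated in \cite{glz}.

\begin{theorem}\label{sharp}
For every $k\ge0$ there is a $\{K_4,C_7\}$-free planar graph with $n=40+14k$ vertices and $\frac{18}{7}n-\frac{48}{7}$ edges.
\end{theorem}

To prove Theorem \ref{core} we bound the number of $3$-faces. A block with $t$ triangles and $s$ boundary edges puts a load of $t/s$ on each boundary edge. Faces of length at least $5$ can afford a load of $1$ per edge, so when $t\le s$ only the $4$-faces need attention (Lemma \ref{four}). When $t>s$, pruning the leaves of the dual of the block leaves a vertex of degree $3$, and the few triangles near it confine the block to six vertices (Lemmas \ref{shapes} and \ref{heavy}). These three lemmas replace the catalogue.

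The rest of the framework is borrowed. Triangular blocks come from \cite{ghosh}. From \cite{glz} we take the deletion of vertices of low degree, and the method of counting six-vertex triangulations in Section \ref{coreproof} by a planar bipartite graph and by shortening large faces. The shortening also appears in \cite{swy}. Both papers exclude short paths outside a block by finding paths of complementary length inside it, and Lemma \ref{paths} is close to the path lemmas in \cite[Section 3]{swy}. Moving load from triangles to longer faces is a standard form of discharging; see \cite{blnz} for a computer-assisted use of it with $C_8$.

\section{Proof of Theorem \ref{sharp}: Extremal Graph Construction}
As in \cite{clls,glz}, we substitute six-vertex triangulations into a plane graph of girth $8$. We first build a plane graph $H_k$ of girth $8$ and maximum degree at most $3$, with $8+3k$ vertices and $8+4k$ edges, that has a face $v_1v_2\dots v_8$ in which $v_1,v_2,v_5$ have degree $2$. Let $H_0=C_8$. To obtain $H_{k+1}$, draw a new path $v_1w_1w_2w_3v_5$ in that face of $H_k$. As $H_k$ has girth $8$, the vertices $v_1$ and $v_5$ are at distance $4$, so the girth remains $8$. The face $w_3w_2w_1v_1v_2v_3v_4v_5$ has the required property.

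Now draw an octahedron in place of each vertex of $H_k$. For each edge of $H_k$, identify an outer vertex of one of the two corresponding octahedra with an outer vertex of the other, using each outer vertex at most once and following the drawing of $H_k$. The resulting plane graph has $n=6(8+3k)-(8+4k)=40+14k$ vertices and $12(8+3k)=(18n-48)/7$ edges. A cycle that does not stay in one octahedron follows a closed trail of $H_k$, so its length is at least $8$. Since the octahedron contains neither $K_4$ nor $C_7$, the same holds for the whole graph. \qed

\section{Definitions and Preliminaries}

\begin{definition}
Let $H$ be a subgraph of $G$. An \textbf{ear} of $H$ is a path in $G$ of length at least $2$ that has its two ends, and no other vertex, in $H$. It is \textbf{short} if its length is at most $5$. Two vertices form a \textbf{full pair} of $H$ if $H$ contains paths of lengths $2$, $3$, $4$ and $5$ between them.
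\end{definition}

We use two observations repeatedly. If $G$ is $C_7$-free, then no short ear joins a full pair. If a cycle of length at most $6$ has an edge in $H$, then each of its vertices outside $H$ lies on a short ear contained in the cycle.

The \textbf{prism} consists of two disjoint triangles joined by a perfect matching; it is the complement of $C_6$. The triangulations of order at most $5$ are $K_3$, $K_4$ and $K_5^-$. There are two triangulations of order $6$. Their non-edges form a perfect matching and a path of length $3$ respectively, so both contain a prism.

\begin{definition}
Let $G$ be a plane graph. A set $S$ of six vertices is \textbf{dense} if $G[S]$ contains a prism and has at least $11$ edges.

A \textbf{hinge} with \textbf{axis} $xy$ and \textbf{tips} $p,q$ is a six-vertex subgraph $D_1\cup D_2$ of $G$ such that $D_1,D_2$ are triangulations whose only common vertices are $x,y$, the triangle $xyp$ is a face of $D_1$, the triangle $xyq$ is a face of $D_2$, and the two vertices other than $x,y,p,q$ have no further edges in $G$.
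\end{definition}

\begin{lemma}\label{paths}
Let $G$ be a $C_7$-free plane graph.
\begin{enumerate}
\item[(1)] Any two vertices of $K_5^-$ are joined by paths of lengths $2,3,4$.
\item[(2)] Any two vertices of a prism are joined by paths of lengths $3,4,5$.
\item[(3)] If $S$ is dense, then all pairs of $G[S]$ are full.
\item[(4)] Every short ear of a hinge joins the two ends of its axis.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), let the triangles be $a_1a_2a_3$ and $b_1b_2b_3$, with matching edges $a_ib_i$. To go from $a_1$ to $b_j$, use an edge $a_ib_i$ with $i\notin\{1,j\}$, and one or two edges of each triangle. To go from $a_1$ to $a_2$, use $a_1b_1b_2a_2$, $a_1b_1b_3b_2a_2$ and $a_1b_1b_2b_3a_3a_2$.

For (3), only paths of length $2$ remain to be found. Non-adjacent vertices of a prism have a common neighbor. So do adjacent vertices of $G[S]$, since by Euler's formula at most one face of $G[S]$ is not a triangle.

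For (4), the graph $D_1-x$ is complete or is $K_4^-$. In the latter case $py$ lies on its $4$-cycle, because $xyp$ is a face of $D_1$. Thus $D_1-x$ has paths from $p$ to $y$ of all lengths $1,\dots,v(D_1)-2$. Also $D_2$ has paths from $y$ to $x$, and from $y$ to $q$, of all lengths $1,\dots,v(D_2)-1$. As $v(D_1)+v(D_2)=8$, joining these paths shows that $\{p,x\}$ and $\{p,q\}$ are full. By symmetry so are $\{p,y\}$, $\{q,x\}$ and $\{q,y\}$.
\end{proof}

\begin{definition}
Let $G$ be a $2$-connected plane graph with $\delta(G)\ge3$. Form a graph on the $3$-faces of $G$, in which two faces are neighbors if they share an edge. Its components are the \textbf{triangular blocks} of $G$, or simply \textbf{blocks}. We also regard a block $B$ as the subgraph of $G$ formed by its $3$-faces. A \textbf{side} of $B$ is an edge that lies on exactly one of these faces; the other face on a side is not a triangle.

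Let $t_B$ and $s_B$ be the numbers of $3$-faces and of sides of $B$. Each side has \textbf{load} $t_B/s_B$. The block is \textbf{heavy} if $t_B>s_B$.
\end{definition}

\section{Lemmas for proving Theorem \ref{core}}
Adding an edge preserves the hypotheses of Theorem \ref{core}, as long as the graph stays plane and $C_7$-free. In this section and the next we therefore assume that $G$ satisfies those hypotheses and is \textbf{saturated}: joining two non-adjacent vertices inside a face always creates a $C_7$.

Every face of $G$ is bounded by a cycle, and so is small or large. Since $\delta(G)\ge3$,
\begin{equation}\label{two}
\text{no two faces of $G$ share two consecutive edges.}
\end{equation}

\begin{lemma}\label{dense}
If $S$ is dense, then every small face with an edge in $G[S]$ is a triangle of $G[S]$.
\end{lemma}
\begin{proof}
By Lemma \ref{paths}(3), $G[S]$ has no short ear, so such a face $F$ is a face of $G[S]$. Suppose $F$ is not a triangle. Then it is a $4$-face, and all other faces of $G[S]$ are triangles. By planarity some diagonal $xy$ of $F$ is not an edge, and adding it creates a $7$-cycle. This cycle leaves $S$ and contains no short ear, so it consists of $xy$ and an ear from $x$ to $y$. The ear is drawn in a face of $G[S]$ other than $F$. That face is a triangle, so $x$ and $y$ are adjacent, a contradiction.
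\end{proof}

\begin{lemma}\label{shapes}
Every heavy block $B$ satisfies one of the following.
\begin{enumerate}
\item[(A)] Some dense set contains both ends of an edge of $B$.
\item[(B)] $B$ is a copy of $K_5^-$ whose five $3$-faces form a disc bounded by a triangle.
\item[(C)] Six $3$-faces of $B$ form a disc bounded by a $4$-cycle, and their union is a hinge whose axis and tips lie at the vertices of this cycle.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=10pt,font=\scriptsize}]
\begin{scope}
\draw[fill=gray!15] (0,1.2)--(1.2,-0.9)--(-1.2,-0.9)--cycle;
\draw (-0.6,0.15)--(0.6,0.15)--(0,-0.9)--cycle;
\draw[dashed] (0,1.2) to[bend left=50] (1.2,-0.9);
\draw[dashed] (0,1.2) to[bend right=50] (-1.2,-0.9);
\node[v] at (-0.6,0.15){$x$};\node[v] at (0.6,0.15){$y$};\node[v] at (0,-0.9){$z$};
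\node[v] at (1.2,-0.9){$a$};\node[v] at (-1.2,-0.9){$b$};\node[v] at (0,1.2){$c$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[fill=gray!15] (-1.4,0)--(0,-1)--(1.1,0)..controls(1.1,1.9)and(-1.4,1.9)..(-1.4,0);
\draw (-1.4,0)--(0,1)--(1.1,0) (0,1)--(0,-1)--(-0.5,0)--(0,1) (-0.5,0)--(-1.4,0);
\node[v] at (-0.5,0){$x$};\node[v] at (0,1){$y$};\node[v] at (0,-1){$z$};
\node[v] at (1.1,0){$a$};\node[v] at (-1.4,0){$b$};
\end{scope}
\begin{scope}[xshift=7.8cm]
\draw[fill=gray!15] (-1.4,0)--(0,-1)--(0.5,0)--(1.4,0)--(0,1)--cycle;
\draw (0.5,0)--(0,1)--(0,-1)--(-0.5,0)--(0,1) (-0.5,0)--(-1.4,0);
\draw[dashed] (1.4,0)..controls(1.4,1.9)and(-1.4,1.9)..(-1.4,0);
\node[v] at (-0.5,0){$x$};\node[v] at (0,1){$y$};\node[v] at (0,-1){$z$};
\node[v] at (0.5,0){$a$};\node[v] at (-1.4,0){$b$};\node[v] at (1.4,0){$w$};
\end{scope}
\begin{scope}[xshift=11.7cm]
\draw[fill=gray!15] (-1.4,0)--(0,-1)--(1.4,0)--(0,1)--cycle;
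\draw (0,-1)--(0.5,0)--(0,1)--(0,-1)--(-0.5,0)--(0,1) (-0.5,0)--(-1.4,0) (0.5,0)--(1.4,0);
\node[v] at (-0.5,0){$x$};\node[v] at (0,1){$y$};\node[v] at (0,-1){$z$};
\node[v] at (0.5,0){$a$};\node[v] at (-1.4,0){$b$};\node[v] at (1.4,0){$w$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig}Case 1 and the three configurations of Case 2 in Lemma \ref{shapes}. Shaded triangles are faces of $G$.}
\end{figure}

\begin{proof}
As a graph on its $3$-faces, $B$ has $t_B$ vertices and $(3t_B-s_B)/2>t_B$ edges. Repeatedly delete vertices of degree at most $1$. The remaining graph $\Gamma$ has minimum degree at least $2$ and still has more edges than vertices. Hence some face $xyz$ has three neighbors $yza$, $zxb$, $xyc$ in $\Gamma$ (Figure \ref{fig}). Since $G$ is $C_7$-free,
\begin{equation}\label{hex}
\text{a triangle that shares an edge with a $6$-cycle has all its vertices on that cycle.}
\end{equation}

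\textbf{Case 1:} $a,b,c$ are distinct.

The face $xyc$ has a second neighbor, across $xc$ or $yc$. By \eqref{hex}, the third vertex of this neighbor is on the cycle $xcyazb$. It is not $z$, because each of $xz$ and $yz$ already lies on two faces. So $c$ is adjacent to $a$ or $b$. In the same way each of $a,b,c$ is adjacent to another of them, so one of them, say $c$, is adjacent to both others. These six vertices span at least $11$ edges, including the prism with triangles $xcb$, $yaz$ and matching $xy,ca,bz$. Thus (A) holds.

\textbf{Case 2:} Two of $a,b,c$ coincide, say $b=c$.

Then $x$ has degree $3$, with neighbors $y,z,b$. Also $a\ne b$, since otherwise $y$ has degree $3$ too. By symmetry we may assume that a second neighbor of $yza$ in $\Gamma$ is $yaw$. Here $w\ne x$, as $x$ is not adjacent to $a$.

If $w=b$, the five faces found so far form a copy of $K_5^-$ and fill a disc bounded by $zab$. Either (B) holds, or $B$ has another $3$-face on an edge of $zab$. The third vertex of that face is new because $n>5$, and we obtain (C), with a hinge made of $K_5^-$ and $K_3$.

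If $w\ne b$, then $ywazxb$ is a $6$-cycle. The face $yaw$ has a second neighbor, across $yw$ or $aw$. By \eqref{hex}, and since $x$ is not adjacent to $w$, the third vertex of this neighbor is $b$ or $z$. If it is $b$, the six vertices span at least $11$ edges, including the prism with triangles $xzb$, $yaw$ and matching $xy,za,bw$. This gives (A). If it is $z$, the neighbor is $awz$, because $yz$ already lies on two faces. This gives (C), with two copies of $K_4$, axis $yz$ and tips $b,w$.
\end{proof}

\begin{lemma}\label{heavy}
A heavy block $B$ has at most six vertices. Every small non-triangular face that contains a side of $B$ is a $4$-face, two of whose edges are sides of $B$ while the other two lie on large faces.
\end{lemma}
\begin{proof}
If (A) holds, then by Lemma \ref{dense} all of $B$ lies in the dense set and there is no such face. So assume that (A) fails.

\textbf{Case 1:} (B) holds.

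Let $F$ be a small non-triangular face containing a side of $B$. It has a vertex outside $B$, so it contains a short ear of $B$. By Lemma \ref{paths}(1), this ear has length $2$. Call it $xzy$, and let $xyp$ be the boundary of the disc. Then $D_1=B$ and the triangle $xyz$ form a hinge with axis $xy$. The other path from $x$ to $y$ on $F$ has an edge in $B$, so by Lemma \ref{paths}(4) it contains no ear of this hinge. As $F$ is not a triangle, this path is $xpy$.

\textbf{Case 2:} (C) holds.

Let $D=D_1\cup D_2$ be the hinge, with axis $xy$ and tips $p,q$, so the disc is bounded by $xpyq$. The tips are not adjacent, since otherwise $V(D)$ would span $12$ edges and be dense. Let $F$ be any small face outside the disc that shares an edge with it. The edge $xy$ is inside the disc, and $F\ne xpyq$ because $n>6$. Hence $F$ has a vertex outside $D$. By Lemma \ref{paths}(4), $F$ consists of an ear from $x$ to $y$ and one of the paths $xpy$, $xqy$, say $xpy$. In particular no such $F$ is a triangle, so $B=D$.

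As $F$ contains $xpy$, the vertex $p$ has no neighbor outside $D_1$. If $D_1=K_3$, then $p$ has degree $2$. If $D_1=K_4$, then $p$ and the inner vertex of $D_1$ both have degree $3$. Thus $D_1=K_5^-$, and by Lemma \ref{paths}(1) the ear is a path $xzy$ of length $2$.

\medskip
In both cases $F=xpyz$, and $x,y$ are the only vertices of $D_1=K_5^-$ with neighbors outside $D_1$. Let $H$ be the hinge formed by $D_1$ and the triangle $xyz$, and let $F'\ne F$ be a face containing $xz$ or $yz$. By \eqref{two}, the other edge of $F'$ at $z$ leads out of $H$. So $F'$ contains an ear of $H$ ending at $z$. This ear is not short, by Lemma \ref{paths}(4), and therefore $F'$ is large.
\end{proof}

\begin{lemma}\label{four}
If a $4$-face $F$ contains no side of a heavy block, then the loads on its edges add up to at most $2$.
\end{lemma}
\begin{proof}
Each load on $F$ is at most $1$, so we may assume that at least three edges of $F$ lie on $3$-faces. Say that $u$ \emph{serves} an edge $xy$ of $F$ if $uxy$ is a face. By \eqref{two}, such a vertex $u$ is not on $F$. Three distinct serving vertices would extend $F$ to a $7$-cycle. If one vertex serves two consecutive edges, then their common end has degree $3$, so no vertex serves three edges. Hence there are exactly two serving vertices $u,w$, and we may assume that $u$ serves two edges.

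Label $F=abcd$ so that $w$ serves $cd$, while $u$ serves $bc$ and one of $ab$, $da$. In either case $u$ is adjacent to $a,b,c$. Let $S=\{a,b,c,d,u,w\}$.

\textbf{Case 1:} $uw\in E(G)$.

Then $G[S]$ contains the prism with triangles $abu$, $dcw$ and matching $ad,bc,uw$, and also the edge $uc$. It has no other edge, since otherwise $S$ would be dense and $F$ would contradict Lemma \ref{dense}. So the triangles of $G[S]$ are $abu$, $buc$, $ucw$, $cwd$, and only consecutive ones in this list share an edge. By Lemma \ref{paths}(2), $G[S]$ has no ear of length $2$, so every block $B$ with a side on $F$ lies in $G[S]$. Thus $t_B\le4$ and $s_B=t_B+2$, and each load on $F$ is at most $2/3$. The edge $da$ has no load, so the total is at most $2$.

\textbf{Case 2:} $uw\notin E(G)$.

Let $T_1,T_2$ be the $3$-faces on the two edges served by $u$. Suppose that a further $3$-face $T$ shares an edge with one of them. This edge contains $u$ and lies on a $6$-cycle with vertex set $S$, obtained from $F$ by one detour through $u$ and one through $w$. By \eqref{hex}, and since $uw\notin E(G)$, the other two vertices of $T$ are on $F$. As $u$ serves only two edges, they are the ends of a diagonal of $F$.

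If $u$ serves $bc$ and $da$, then drawing the other diagonal inside $F$ gives a plane $K_5$. If $u$ serves $ab$ and $bc$, then $b$ has degree $3$, so $T=uac$; but then its neighbor $u$ also has degree $3$. Both are impossible.

Thus $T_1,T_2$ form one block with $(t_B,s_B)=(2,4)$ or two blocks with $(t_B,s_B)=(1,3)$. The edges served by $u$ therefore have total load at most $1$. The same holds for $w$: by the same argument if it serves two edges, and trivially if it serves one.
\end{proof}

Let $f_i$ be the number of $i$-faces of $G$. Let $\beta$ be the number of large faces and $L$ the sum of their lengths. Call a block \textbf{extremal} if $(t_B,s_B)=(7,3)$, and let $\tau$ be the number of extremal blocks.

\begin{lemma}\label{count}
The sides of an extremal block form a triangle and lie on large faces. Moreover,
$$f_3\le 2f_4+5f_5+6f_6+\frac53L+2\tau .$$
\end{lemma}
\begin{proof}
Let $B$ be heavy. By Lemma \ref{heavy}, $v(B)\le6<n$, so $B$ has a side. Every vertex meets an even number of sides of $B$, so $s_B\ge3$, and the sides form a triangle if $s_B=3$. Since $3t_B+s_B=2e(B)$ is even and at most $24$, the pair $(t_B,s_B)$ is $(5,3)$, $(6,4)$ or $(7,3)$. In the last case $e(B)=12$, so $V(B)$ is dense and the sides lie on large faces by Lemma \ref{dense}.

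All loads together add up to $f_3$. Lower the load on each side of an extremal block from $7/3$ to $5/3$. The sum is now $f_3-2\tau$, and each load is at most $5/3$. Give each load to the non-triangular face on its edge, with one exception: for a $4$-face as in Lemma \ref{heavy}, pass its two loads across its other two edges, one across each, to the large faces there. Those two edges have no load of their own.

A large face now receives at most $5/3$ per edge. Small faces receive nothing from heavy blocks. So a $5$-face receives at most $5$, a $6$-face at most $6$, and a $4$-face at most $2$ by Lemma \ref{four}.
\end{proof}

\section{Proof of Theorem \ref{core}}\label{coreproof}
\begin{proof}
Let $G$ have $e$ edges and $f$ faces. We use Euler's formula $n-2=e-f$ and the identity $2e=\sum_F|F|$, and then bound $f_3$ by Lemma \ref{count}:
\begin{align*}
5(n-2)-2e&=3e-5f=-\tfrac12f_3+f_4+\tfrac52f_5+4f_6+\tfrac32L-5\beta\\
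&\ge \tfrac23L-5\beta-\tau,\\
18(n-2)-7e&=11e-18f=-\tfrac32f_3+4f_4+\tfrac{19}2f_5+15f_6+\tfrac{11}2L-18\beta\\
&\ge 3(L-6\beta-\tau).
\end{align*}

\textbf{Case 1:} $\tau=0$.

Since $L\ge8\beta$, the first inequality gives $e\le\frac52(n-2)$.

\textbf{Case 2:} $\tau\ge1$.

The three sides of an extremal block form a triangle, so they do not all lie on the same large face. In particular $\beta\ge2$. For $i=2,3$, let $\tau_i$ be the number of extremal blocks whose sides lie on exactly $i$ large faces.

If two sides of an extremal block lie on a large face $F$, replacing them by the third side shortens the boundary cycle of $F$ by one. Different blocks have disjoint edge sets, so these replacements can be made one after another. The length never reaches $7$, so $F$ admits at most $|F|-8$ of them. Hence $\tau_2\le L-8\beta$.

Next, join each block counted by $\tau_3$ to its three large faces. This gives a simple bipartite graph with $\tau_3+\beta$ vertices and $3\tau_3$ edges. It is a minor of the dual of $G$, and so is planar. If $\tau_3>0$, then $3\tau_3\le2(\tau_3+\beta)-4$, that is, $\tau_3\le2\beta-4$. The last bound also holds if $\tau_3=0$, since $\beta\ge2$.

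Therefore $\tau=\tau_2+\tau_3\le L-6\beta-4$. The second inequality now gives $18(n-2)-7e\ge12$, which is $e\le\frac{18}{7}n-\frac{48}{7}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}
Put $\phi(G)=18v(G)-7e(G)$ and $\psi(G)=5v(G)-2e(G)$, so that
\begin{equation}\label{id}
2\phi(G)=7\psi(G)+v(G).
\end{equation}
Call a graph \textbf{exceptional} if it is $K_5^-$, a triangulation of order $6$, or the union of two triangulations of order $6$ with exactly one common vertex. These have $\psi=7$, $6$ and $7$ respectively. We prove the following by induction on $n$.
\begin{quote}
\emph{If $G$ is a $C_7$-free planar graph of order $n\ge2$, then $\phi(G)\ge48$, or $\psi(G)\ge8$, or $G$ is exceptional.}
\end{quote}
This implies the theorem. Indeed, if $n\ge39$, then $G$ is not exceptional, and $\psi(G)\ge8$ gives $2\phi(G)\ge95$ by \eqref{id}. So in every case the integer $\phi(G)$ is at least $48$.

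For $n=2,3,4,5,6$, a planar graph that is not exceptional has at most $1,3,6,8,11$ edges respectively, so $\psi(G)\ge8$. Let $n\ge7$.

\textbf{Case 1:} $G$ is not $2$-connected.

Write $G=G_1\cup G_2$, where $G_1,G_2$ have at least two vertices each and exactly one in common. Then
$$\phi(G)=\phi(G_1)+\phi(G_2)-18,\qquad \psi(G)=\psi(G_1)+\psi(G_2)-5.$$
By induction each $G_i$ has $\phi(G_i)\ge48$ or $\psi(G_i)\ge6$, and so $\phi(G_i)>18$ by \eqref{id}. Thus $\phi(G)\ge48$ if $\phi(G_i)\ge48$ for some $i$. Otherwise $\psi(G_i)\ge6$ for both $i$, with equality only when $G_i$ is a triangulation of order $6$. Then $\psi(G)\ge8$ or $G$ is exceptional.

\textbf{Case 2:} $G$ is $2$-connected and has a set $X$ consisting of one vertex of degree $2$ or of two adjacent vertices of degree $3$.

Deleting $X$ removes one vertex and two edges, or two vertices and five edges. So $G'=G-X$ has $\phi(G')\le\phi(G)$ and $\psi(G')\le\psi(G)$, and by induction it suffices to show that $G'$ is not exceptional. Each vertex of $X$ has two neighbors in $G'$.

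If $G'=K_5^-$, then $|X|=2$, so $G'$ has an ear of length $3$. With Lemma \ref{paths}(1) this gives a $C_7$. In the other exceptional graphs, any two vertices are joined by a path of length $5$, by Lemma \ref{paths}(3); for vertices on different sides of the cut vertex, join paths of lengths $2$ and $3$. Hence any vertex of $X$ lies on a $C_7$. Both conclusions are impossible.

\textbf{Case 3:} Neither of the previous cases applies.

Then Theorem \ref{core} applies to a plane drawing of $G$, and gives $\psi(G)\ge10$ or $\phi(G)\ge48$.
\end{proof}

\end{document}
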